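\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Trapping and leakage of surface waves in discrete models\\ with disorder of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider waves on the boundary of a lattice half-space, described by a discrete Gurtin--Murdoch model with independent random surface masses. The disorder may have any strength, the surface may have any dimension, and the law of the masses need only be H\"older continuous. The main result is a lower bound on the power that a wave on such a surface radiates into the bulk. It holds simultaneously at all frequencies of the bulk band and involves a local quality factor whose tail is at most log-normal. It yields a limiting absorption principle for the infinite random surface, and it shows that the largest resonant amplification in a region of size $L$ is at most $\exp(C\sqrt{\log L})$. For the half-plane, the exponents in both bounds are exact. The exact exponents are also found for the three-dimensional half-space in the middle of the band. Finally, the field of a point source is shown to decay algebraically in space and in time, with critical exponents that do not depend on the disorder.
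\end{abstract}

\section{Introduction}

A crystal face, a coating or an adsorbed layer can guide waves that are slower than those of the underlying material. Irregularities of the surface act on such a wave in two opposite ways. They scatter it back along the surface, which tends to localize it, and they couple it to the bulk, which drains it. The balance between these effects decides how much energy a rough surface can store, for how long, and how far a signal travels along it.

Garnier and Sharma \cite{GS} studied this balance in the lattice version \cite{ES} of the Gurtin--Murdoch model \cite{GM}, for a half-plane with a patch of random surface masses. They let the standard deviation $\sigma$ of the masses go to zero, with a patch length of order $\sigma^{-2}$, and expressed the statistics of reflectance, transmittance and radiative loss through a localization length and a loss rate. Transport models of coupled surface and body waves \cite{MBC} are also descriptions of weak scattering.

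For fixed disorder, the closest results belong to the program of Jak\v si\'c, Molchanov and Pastur \cite{JMP} on the discrete Laplacian with a random boundary potential. Outside the bulk band the spectrum is pure point for the half-plane \cite{JM1}, and in any dimension for small or large disorder \cite{JM2}. Inside the band, Jak\v si\'c and Last proved that it is purely absolutely continuous if the potential has a density \cite{JL1,JL2}, and that the half-plane has no surface states if the disorder is small or large \cite{JL3}. Absolute continuity, however, does not bound the response at a given frequency, and it allows resonances of arbitrarily long life. Control of the resolvent on the real axis is available for periodic or locally perturbed surfaces \cite{NRT,Wat}.

This article gives a quantitative theory inside the band with no small parameter. Let $d$ be the dimension of the surface. We show that each site has a random quality factor $Q$, which bounds the ratio of stored energy to radiated power at all frequencies at once, and that
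\[
\Prob(Q>t)\le C\exp(-c\log^2t).
\]
Thus leakage prevails over localization at every disorder, and by a wide margin. The time-harmonic problem on the infinite random surface is then well posed, and its solution has moments of all orders. For $d=1$, the setting of \cite{GS}, the energy stored under point forcing has a tail of exactly this log-normal order. For $d=2$ and squared frequencies in the middle third of the band, the exact order is $\exp(-c\log^3t)$. In every dimension we also find the critical exponents for decay in space and in time, which are those of a lateral wave \cite{Bre}. To our knowledge these are the first such estimates at arbitrary disorder. Log-normal tails of relaxation times were predicted for disordered conductors in \cite{AKL}, through a different mechanism.

The proof rests on a count. A wave that hardly radiates satisfies the equation of motion and also has a gap in its spatial spectrum, so it obeys more equations than it has unknowns. The surplus equations predict the masses with high accuracy at many sites, and this is improbable. The method borrows the row-by-row exposure of random matrix theory \cite{Odl}, and the principle that a tall random matrix is far from singular \cite{RV}. It also uses an elementary form of the Tur\'an--Nazarov lemma \cite{Naz}, the trace Jensen inequality \cite{BK}, and a one-site variation argument in the spirit of \cite{JL2}.

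The article is organized as follows. \S\ref{model} describes the lattice and reduces the problem to its surface. \S\ref{det} contains two estimates that do not involve the masses. The main results are stated in \S\ref{main} and proved in \S\ref{proof}. A conclusion and two appendices follow.

\medskip\noindent
{\bf Mathematical preliminaries:}
The torus $\T^d=(\mathbb R/2\pi\Z)^d$ carries its normalized measure, and $\hat u(k)=\sum_xu(x)e^{-ik\cdot x}$. A bounded function on $\T^d$ is identified with the convolution operator of which it is the symbol. We write $\jb x=1+|x|$ and $\|u\|_s=\|\jb x^su\|_{\ell^2}$. The corresponding space is $\ell^2_s$, and $\|\cdot\|=\|\cdot\|_0$. The inner product is $\langle u,v\rangle=\sum\bar uv$, and $1_L$ is the indicator of $\{|x|\le L\}$. Constants $c,C>0$ are deterministic and may change from line to line.

A \emph{cutoff} is a function $\T^d\to[0,1]$ of Gevrey class $2$. There are cutoffs equal to one on any given compact set and supported in any neighbourhood of it. If $\psi$ is a cutoff and $a$ is real analytic near its support, then the kernel of $\psi a$ is $O(e^{-c\sqrt{|x|}})$. Hence $\psi a$ acts on sequences of polynomial growth.

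\section{Lattice model and reduction to the surface}\label{model}

\subsection{Discrete Gurtin--Murdoch lattice model}

Let $d\ge1$. The sites are $(x,y)$ with $x\in\Z^d$ and $y\in\{0,-1,-2,\dots\}$. Bulk particles have unit mass, and the particle at $(x,0)$ has mass $m_x\in[m_-,m_+]\subset(0,\infty)$. Springs within the surface have stiffness $\alpha_s>0$, and all others have stiffness one. With squared frequency $z$ and a surface source $f$, the displacement satisfies
\begin{equation}\label{motion}
\begin{aligned}
\triangle_xU_{x,y}+U_{x,y+1}+U_{x,y-1}-2U_{x,y}+zU_{x,y}&=0,\qquad y<0,\\
\alpha_s\triangle_xU_{x,0}+U_{x,-1}-U_{x,0}+zm_xU_{x,0}&=f(x).
\end{aligned}
\end{equation}
Here $-\triangle_x$ is the difference operator with symbol $\gamma(k)=\sum_{j=1}^d(2-2\cos k_j)$. For $d=1$ this is the model of \cite{GS}, with the random patch extended to the whole boundary. For $f=0$, \eqref{motion} reads $HU=zU$, where $H$ is bounded and self-adjoint in the mass-weighted $\ell^2$ space. The bulk band is $[0,4d+4]$.

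\subsection{Surface equation and energy balance}

Let $z=E+i\eta$ with $\eta>0$, and let $\lambda(k,z)$ be the root of
\[
\lambda+\lambda^{-1}=2+\gamma(k)-z
\]
with $|\lambda|<1$. It has $\Im\lambda>0$ and extends continuously to $\eta=0$. The decaying solution of the bulk equation with surface values $u$ is $\lambda^{-y}u$. Therefore \eqref{motion} becomes
\begin{equation}\label{surf}
A(z)u=f,\qquad A(z)=K(z)+zm,\qquad K(k,z)=\lambda(k,z)-1-\alpha_s\gamma(k).
\end{equation}
For $u\in\ell^2$ we have the energy balance
\begin{equation}\label{energy}
\Im\langle u,A(z)u\rangle=\int_{\T^d}\Im\lambda\,|\hat u|^2\,dk+\eta\sum_xm_x|u(x)|^2 .
\end{equation}
In particular $G(z)=A(z)^{-1}$ exists on $\ell^2$ for $\eta>0$. Both $A$ and $G$ are symmetric matrices.

At $\eta=0$, \eqref{energy} is proportional to the power radiated into the bulk. The function $\Im\lambda$ is then positive exactly on the radiative set $B_E$, and $\lambda$ is real analytic off the set $\Sigma_E$, where
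\[
B_E=\{k:E-4<\gamma(k)<E\},\qquad \Sigma_E=\{k:\gamma(k)\in\{E-4,E\}\}.
\]
For $0<E<4d+4$, the set $B_E$ is open and nonempty, and $\Sigma_E$ has measure zero. For
\[
E\in\mathcal I:=(0,4d+4)\setminus4\Z,
\]
$\Sigma_E$ is a nonempty smooth hypersurface on which $\nabla\gamma\ne0$.

Put $\delta(k)=\operatorname{dist}(\gamma(k),\{E-4,E\})$. Differentiating the equation for $\lambda$ gives
\begin{equation}\label{der}
|\partial_z\lambda|=|\lambda|\,\big|(\gamma-z)(\gamma-z+4)\big|^{-1/2},\qquad \nabla_k\lambda=-\partial_z\lambda\,\nabla\gamma .
\end{equation}
Hence, for $z,z'$ in a bounded part of the closed upper half-plane and $\varepsilon=|k-k'|+|z-z'|$,
\begin{equation}\label{holder}
|K(k',z')-K(k,z)|\le C\min\big(\varepsilon^{1/2},\,\varepsilon\,\delta(k)^{-1/2}\big).
\end{equation}

\section{Estimates that do not involve the masses}\label{det}

\subsection{The surface operator in weighted spaces}

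Write $v_h=(e^{ih\cdot x}-1)v$. For $0<s<1$ and real $\kappa$,
\begin{equation}\label{norm}
\|v\|_{s+\kappa}^2\asymp\|v\|_\kappa^2+\int_{|h|\le1}\|v_h\|_\kappa^2\,|h|^{-d-2s}\,dh,
\end{equation}
because $\int_{|h|\le1}|e^{ih\cdot x}-1|^2|h|^{-d-2s}dh\asymp|x|^{2s}$ for $|x|\ge1$. Let $\Delta$ have symbol $K(k+h,z')-K(k,z)$. When $z'=z$,
\begin{equation}\label{comm}
Kv_h=(Kv)_h+e^{ih\cdot x}\Delta v,\qquad Av_h=(Av)_h+e^{ih\cdot x}\Delta v .
\end{equation}

\begin{proposition}\label{weighted}
Let $I\subset\mathcal I$ be compact, $z,z'\in I+i[0,1]$, $|h|\le1$ and $\varepsilon=|h|+|z-z'|$. For $0\le\kappa<t<1/2$,
\begin{equation}\label{diff}
\|\Delta v\|_\kappa\le C\varepsilon^r\|v\|_t,\qquad r=(1/2+t)(1-\kappa/t).
\end{equation}
Moreover, $K(z)$ is bounded on $\ell^2_s$ for $|s|<1$, uniformly in $z$.
\end{proposition}

\begin{proof}
By \eqref{holder}, $\|\Delta v\|\le C\varepsilon^{1/2}\|v\|$. So \eqref{norm} and \eqref{comm} show that $K$ is bounded on $\ell^2_t$, and therefore $\|\Delta v\|_t\le C\|v\|_t$.

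By \eqref{holder} again, the symbol of $\Delta$ is at most $C\varepsilon^{1/2+t}\delta^{-t}$. The fractional Hardy inequality for a smooth hypersurface \cite[Chapter 1]{LM} states that $\int\delta^{-2t}|\hat v|^2\le C\|\hat v\|_{H^t}^2$ for $t<1/2$. It gives \eqref{diff} for $\kappa=0$. The general case follows from $\|\cdot\|_\kappa\le\|\cdot\|_0^{1-\kappa/t}\|\cdot\|_t^{\kappa/t}$.

Finally, \eqref{norm}, \eqref{comm} and \eqref{diff} show that $K$ is bounded on $\ell^2_s$ for $t<s<1/2+t$. Negative $s$ follow by duality.
\end{proof}

\subsection{A wave with a spectral gap occupies many sites}

\begin{proposition}\label{turan}
Let $\varphi$ be a cutoff on $\T^d$ that equals one on a nonempty open set, and fix $q\ge0$. Suppose that $w$ is large and that $u:\Z^d\to\C$ satisfies
\[
|u(0)|\ge e^{-w/8},\qquad |u(x)|\le(w+|x|)^q,\qquad|(\varphi u)(x)|\le e^{-w}(w+|x|)^q .
\]
Then $|u(x)|\ge e^{-w/8}|u(0)|$ at no fewer than $cw$ sites with $|x|\le w^3/2$.
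\end{proposition}

\begin{proof}
Let $n\ge1$ be the number of these sites, the origin included. Let $\varphi=1$ on a cube of side $4\varrho$. For each such site $x'\ne0$, choose a coordinate $j$ with $a=x'_j\ne0$. To each distinct pair $(j,a)$ attach the factor
\[
\frac{\sin\theta(a-x_j)}{\sin\theta a},\qquad\theta=\min\Big(\frac\varrho n,\frac\pi{2|a|}\Big).
\]
Order the pairs by $|a|$. The $i$th has $|a|\ge i/(2d)$, so its factor is bounded by $1+Cn/i$. The product $P(x)$ of the factors equals one at the origin and vanishes at the other $n-1$ sites. Its frequencies lie in $[-\varrho,\varrho]^d$, and $|P|\le\prod_{i\le n}(1+Cn/i)\le e^{Cn}$.

Let $g$ be the kernel of a cutoff supported in a cube of side $2\varrho$, normalized by $g(0)=1$. Place this cube so that $\varphi(-k)=1$ on the spectrum of $gP$. Then $\sum gP\,u=\sum gP\,(\varphi u)$. On the left, separate the origin, the remaining sites with $|x|\le w^3/2$, and the sites beyond. Since $|g(x)|\le Ce^{-c\sqrt{|x|}}$, we obtain
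\[
|u(0)|\le Ce^{Cn}\big(e^{-w/8}|u(0)|+w^qe^{-w}\big).
\]
This forces $n\ge cw$.
\end{proof}

\section{Random masses of arbitrary strength}\label{main}

From now on the masses are independent and identically distributed in $[m_-,m_+]$. We assume that, for some $\beta>0$ and every interval $J$,
\begin{equation}\label{law}
\Prob(m_x\in J)\le C|J|^\beta .
\end{equation}
This covers bounded densities and also singular laws such as the Cantor distribution. For a compact set $I$ of squared frequencies we put
\[
p=3\quad\text{if }d=2\text{ and }I\subset(4,8),\qquad p=2\quad\text{otherwise.}
\]

\subsection{The local quality factor}

The following inequality is the main result of the article.

\begin{theorem}\label{thmQ}
Let $I\subset(0,4d+4)$ be compact. There is a stationary random field $Q(x)\ge1$ with
\begin{equation}\label{tail}
\Prob(Q(0)>t)\le C\exp(-c\log^pt),\qquad t\ge1,
\end{equation}
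such that, almost surely, for all $z\in I+i[0,1]$ and all $u\in\ell^2$,
\begin{equation}\label{AP}
\sum_x\frac{|u(x)|^2}{Q(x)}\le\Im\langle u,A(z)u\rangle+\|A(z)u\|^2 .
\end{equation}
\end{theorem}

At a real frequency, the right side is the radiated power plus the squared source. The field $Q$ is the same for all waves and all frequencies in $I$.

\subsection{Limiting absorption and the law of resonances}

\begin{theorem}\label{thmLAP}
Let $I\subset\mathcal I$ be compact and $0\le s'<s<1$. Almost surely, $G(z)$ extends to a H\"older continuous function on $I+i[0,1]$ with values in the bounded operators $\ell^2_s\to\ell^2_{s'}$. The supremum of its norm obeys a bound of the form \eqref{tail}. For all $E\in I$ and $f\in\ell^2_s$, $G(E)f$ is the only solution of $A(E)u=f$ in $\bigcup_{t<1}\ell^2_{-t}$.

Moreover, the spectrum of $H$ in $(0,4d+4)$ is almost surely purely absolutely continuous.
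\end{theorem}

For $d=1$ the uniqueness class contains all bounded sequences, so no guided wave exists at any frequency in $\mathcal I$.

To bound resonances from below, we assume that some admissible uniform surface guides a wave at the frequency considered:
\begin{itemize}
\item[(S)] The law of $m_x$ dominates a positive multiple of Lebesgue measure on an open interval $J$, and $K(k_*,E)+Em_*=0$ for some $m_*\in J$ and some $k_*$ with $\gamma(k_*)\notin[E-4,E]$.
\end{itemize}
In the setting of \cite{GS}, (S) holds throughout the surface wave band whenever the masses have a density bounded below near their mean.

\begin{theorem}\label{thmLaw}
Let $I\subset\mathcal I$ be compact. For large $t$, and almost surely for large $L$,
\[
\Prob\Big(\sup_{E\in I}\|G(E)\delta_0\|>t\Big)\le e^{-c\log^pt},\qquad
\sup_{E\in I}\log\|1_LG(E)1_L\|\le C(\log L)^{1/p}.
\]
If {\rm(S)} holds at $E\in\mathcal I$, then for large $t$, and almost surely for large $L$,
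\[
\Prob\big(\|G(E)\delta_0\|>t\big)\ge e^{-C\log^{d+1}t},\qquad
\log\|1_LG(E)1_L\|\ge c(\log L)^{1/(d+1)}.
\]
The upper and lower exponents agree for $d=1$, and for $d=2$ when $4<E<8$.
\end{theorem}

\subsection{Decay in space and time}

Let $F\ne0$ be smooth, with compact support in $\{\omega>0:\omega^2\in\mathcal I\}$. The causal response on the surface to the pulse $\delta_0\int e^{-i\omega\tau}F(\omega)\,d\omega$ is
\[
\mathsf u(\tau)=\int e^{-i\omega\tau}F(\omega)\,G(\omega^2)\delta_0\,d\omega .
\]

\begin{theorem}\label{thmDecay}
For each $E\in\mathcal I$ and each such $F$, almost surely, each of the quantities
\[
\sum_x\jb x^{2s}|G(E)(x,0)|^2,\qquad\int_{\mathbb R}\jb\tau^{2s}\|\mathsf u(\tau)\|^2\,d\tau
\]
is finite for $s<1$ and infinite for $s=1$.
\end{theorem}

\begin{remark}
In an averaged sense, the field thus decays like $|x|^{-(d+2)/2}$ along the surface, and the surface energy decays like $\tau^{-3}$. There is no conflict with the exponential attenuation found in \cite{GS}, where the disorder tends to zero first.
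\end{remark}

\begin{remark}
The proofs apply without change when $zm_x$ in \eqref{surf} is replaced by $z+V_x$, with $V_x$ bounded, independent, identically distributed and satisfying \eqref{law}. For $\alpha_s=1$ this is the model of \cite{JMP}. The absolute continuity theorem of \cite{JL1} therefore extends to singular H\"older laws.
\end{remark}

\section{Proof (counting equations and unknowns)}\label{proof}

\subsection{Resonant sites}

It suffices to prove Theorem \ref{thmQ} when $I$ is a small closed interval around a given $E_0$. Indeed, one can cover a compact set by finitely many such intervals and take the maximum of the fields $Q$.

Choose a cutoff $\phi$ supported in $B_{E_0}$ and equal to one on an open set. If $p=3$, we also take $\phi=1$ near the two lines $k_1\pm k_2=\pi$. This is possible because $\gamma=4$ on these lines. Next choose a cutoff $\psi$ that vanishes near the null set $\Sigma_{E_0}$ and is so close to one elsewhere that
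\begin{equation}\label{surplus}
\int\phi^2\,dk+\int\psi^2\,dk>1+b\quad\text{for some }b\in(0,1).
\end{equation}
This inequality expresses the surplus of equations over unknowns. For $I$ small, $\Im\lambda\ge c$ on the support of $\phi$ for all $z\in I+i[0,1]$. In addition, the kernels of $\phi$, $\psi$, $\psi K(E)$ and $\psi\,\partial_EK(E)$ are $O(e^{-c\sqrt{|x|}})$, uniformly in $E\in I$.

Let $\Theta=\sum_x\jb x^{1/2-2d}$ and $C_0=\sqrt{2\Theta}$. Call the origin \emph{$w$-resonant} if there are $E\in I$ and $u:\Z^d\to\C$ such that, for all $x$,
\begin{equation}\label{res}
u(0)=1,\qquad|u(x)|\le C_0\jb x^d,\qquad|(\phi u)(x)|+|(\psi A(E)u)(x)|\le C_0e^{-w}\jb x^d .
\end{equation}
Here $\psi Au$ means $(\psi K)u+E\psi(mu)$. Resonance of other sites is defined by translation. By compactness, these events are closed in the product topology.

\begin{proposition}\label{key}
For large $w$, the origin is $w$-resonant with probability at most $e^{-cw^p}$.
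\end{proposition}

\begin{proof}
Replacing $E$ by the nearest point of a grid of mesh $e^{-w}$ only changes the last constant in \eqref{res}. The grid has at most $Ce^w$ points, so we may fix $E$.

\medskip\noindent{\bf 1) Many sites are occupied.}
We claim that $|u|\ge e^{-w/4}$ at no fewer than $cw^{p-1}$ sites with $|x|\le2w^3$. For $p=2$ this follows from Proposition \ref{turan}.

For $p=3$, let $\varphi$ be a cutoff on $\T$ that equals one near $\pi$ and has small support. The multipliers $\varphi(k_1\pm k_2)$ act along lines of direction $(1,\pm1)$, and they are unchanged by multiplication by $\phi$. So the one-dimensional case of Proposition \ref{turan} applies along these lines. It first gives $cw$ sites with $|u|\ge e^{-w/8}$ on the line $\Z(1,1)$. It then gives $cw$ sites with $|u|\ge e^{-w/4}$ on the line of direction $(1,-1)$ through each of them. The claim follows.

\medskip\noindent{\bf 2) Choice of a box and a level.}
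For integers $0\le j\le\log^2w$, set
\[
r_j=(j+2)w^3,\qquad t_j=\frac w2+j\sqrt w,\qquad\mathcal V_j=\sum_{|x|\le r_j}\log_+\big(e^{t_j}|u(x)|\big).
\]
The sequence $\mathcal V_j$ is nondecreasing, and $cw^p\le\mathcal V_j\le w^C$. Hence there is a $j$ with
\[
\mathcal V_{j+3}\le(1+b/2)\,\mathcal V_j .
\]
Put $t=t_{j+2}\le3w/4$ and
\[
T=\{x:|x|\le r_{j+2},\ |u(x)|\ge e^{-t}\},\qquad n=|T|,\qquad v=e^tu1_T .
\]
For $x\in T$, let $D_x\ge1$ be the power of two with $D_x\le|v(x)|<2D_x$. We call $(j,T,D)$ the \emph{profile}. Define
\[
S_{\rm in}=\sum_{x\in T,\ |x|\le r_j}\log D_x,\qquad S_{\rm out}=\sum_{x\in T,\ |x|>r_j}\log D_x .
\]
Then $S_{\rm in}\ge\mathcal V_j-n\log2$ and $S_{\rm out}\le\mathcal V_{j+2}-\mathcal V_j\le b\mathcal V_j/2$. Each site of $T$ contributes at least $\sqrt w$ to $\mathcal V_{j+3}$, so $n\sqrt w\le2\mathcal V_j$. For large $w$ it follows that
\begin{equation}\label{gain}
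\mathcal G:=bS_{\rm in}-S_{\rm out}\ge c\max(w^p,\,n\sqrt w).
\end{equation}

Let $\Pi$ be the indicator of $\{|x|\le r_{j+1}\}$. The difference $e^tu-v$ is bounded by one for $|x|\le r_{j+2}$. Sites beyond that radius lie at distance at least $w^3$ from the support of $\Pi$, where the kernels are $O(e^{-cw^{3/2}})$. Thus \eqref{res} gives
\begin{equation}\label{resid}
\|\Pi\phi v\|+\|\Pi\psi Av\|\le w^C .
\end{equation}
There are at most $w^{Cn}$ profiles with $|T|=n$. We now fix one that satisfies \eqref{gain}, and estimate the probability that some $v$ with this profile satisfies \eqref{resid}.

\medskip\noindent{\bf 3) Two determinant bounds.}
Regard $D$ as a diagonal matrix, and extend vectors in $\C^T$ by zero. On $\C^T\oplus\C^T$ consider the positive Hermitian form
\[
q_0(\xi,\zeta)=\|\xi\|^2+\|\zeta\|^2+\|\Pi\phi D\xi\|^2+\|\Pi\psi(KD\xi+D\zeta)\|^2 .
\]
It does not depend on the masses. List $T$ as $x_1,\dots,x_n$, and set
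\[
q_i(\xi,\zeta)=q_{i-1}(\xi,\zeta)+D_{x_i}^2\,|\zeta_{x_i}-Em_{x_i}\xi_{x_i}|^2 .
\]
Let $M_i$ be the matrix of $q_i$. The two diagonal entries of $M_n$ attached to a site $x$ are at most $CD_x^2$. Hadamard's inequality therefore gives
\begin{equation}\label{upper}
\log\det M_n\le4(S_{\rm in}+S_{\rm out})+Cn .
\end{equation}

Let $X_\phi$ and $X_\psi$ be the compressions of $\phi\Pi\phi$ and $\psi\Pi\psi$ to $\C^T$. Both lie between $0$ and $1$. The $\zeta\zeta$ block of $M_0$ is $1+DX_\psi D$. Its Schur complement is the form $\min_\zeta q_0(\xi,\zeta)$, which dominates $1+DX_\phi D$. By Proposition \ref{jensen} in Appendix \ref{appA},
\[
\log\det M_0\ge2\sum_{x\in T}\big(X_\phi(x,x)+X_\psi(x,x)\big)\log D_x .
\]
For $|x|\le r_j$ and large $w$, the bracket equals $\|\Pi\phi\delta_x\|^2+\|\Pi\psi\delta_x\|^2\ge1+b$, by \eqref{surplus}. Hence
\begin{equation}\label{lower}
\log\det M_0\ge2(1+b)S_{\rm in}.
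\end{equation}

\medskip\noindent{\bf 4) Exposure of the masses.}
Let $\|\cdot\|_*$ be the Hilbert norm dual to $q_{i-1}$, and let $\ell,\ell'$ be the functionals $\xi_{x_i},\zeta_{x_i}$. The rank-one determinant formula gives
\[
\frac{\det M_i}{\det M_{i-1}}=1+D_{x_i}^2\|\ell'-Em_{x_i}\ell\|_*^2\ge E^2D_{x_i}^2\,|m_{x_i}-a_i|^2\,\|\ell\|_*^2,
\qquad a_i=\frac{\Re\langle\ell,\ell'\rangle_*}{E\|\ell\|_*^2}.
\]
The number $a_i$ depends only on the profile and on $m_{x_1},\dots,m_{x_{i-1}}$.

Suppose that $v$ has the given profile and satisfies \eqref{resid}. Take $\xi=D^{-1}v$ and $\zeta=Em\xi$. Then $q_{i-1}(\xi,\zeta)=q_0(\xi,\zeta)\le w^C$ and $|\xi_{x_i}|\ge1$. So $\|\ell\|_*^2\ge w^{-C}$ at every step, and
\[
\log\det M_n\ge\log\det M_0+2(S_{\rm in}+S_{\rm out})+2\sum_i\log|m_{x_i}-a_i|-Cn\log w .
\]
Comparison with \eqref{upper} and \eqref{lower} yields
\begin{equation}\label{predict}
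\sum_{i=1}^n\log|m_{x_i}-a_i|\le-\mathcal G+Cn\log w .
\end{equation}

By \eqref{law}, $\sup_a\mathbb E|m_x-a|^{-\beta/2}<\infty$. Successive conditioning gives $\mathbb E\prod_i|m_{x_i}-a_i|^{-\beta/2}\le C^n$. So \eqref{predict} has probability at most $\exp(-\beta\mathcal G/2+Cn\log w)$. Summing over profiles with \eqref{gain}, and over the grid, we obtain the bound
\[
Ce^w\sum_{n\ge1}\exp\big(-c\max(w^p,n\sqrt w)+Cn\log w\big)\le e^{-c'w^p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmQ}}

Let $W(x)$ be the largest integer $w\ge0$ for which $x$ is $w$-resonant, or zero if there is none. Set
\[
Q(x)=\sup_{x'}e^{2W(x')}\jb{x-x'}^{-1/2}.
\]
Proposition \ref{key} and a union bound give \eqref{tail}. By construction, $Q(x)^{-1}\le\jb{x-x'}^{1/2}Q(x')^{-1}$.

Let $u\in\ell^2$, $E\in I$ and $\rho=|\phi u|+|\psi A(E)u|$. A site $x$ is not $(W(x)+1)$-resonant. So if $u(x)\ne0$, the translate of $u/u(x)$ violates one of the bounds in \eqref{res}. In all cases,
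\[
2\Theta|u(x)|^2\le\sum_{x'}\jb{x-x'}^{-2d}\big(|u(x')|^2+e^{2W(x)+2}\rho(x')^2\big).
\]
Divide by $Q(x)\ge e^{2W(x)}$ and sum over $x$. The first term on the right contributes at most $\Theta\sum|u|^2/Q$, which is absorbed on the left. Therefore
\[
\sum_x|u(x)|^2/Q(x)\le C\big(\|\phi u\|^2+\|A(E)u\|^2\big).
\]
For $z=E+i\eta$, \eqref{holder} gives $\|A(E)u\|^2\le2\|A(z)u\|^2+C\eta\|u\|^2$. By \eqref{energy}, $\|\phi u\|^2+\eta\|u\|^2\le C\Im\langle u,A(z)u\rangle$. Multiplying $Q$ by a constant proves \eqref{AP}. \qed

\subsection{Proof of Theorem \ref{thmLAP}}

For $\kappa>0$ put $N=\sup_xQ(x)\jb x^{-2\kappa}$. By a union bound, $N$ and its powers obey bounds of the form \eqref{tail}. The Cauchy--Schwarz inequality in \eqref{AP} gives $\|Q^{-1/2}u\|\le2\|Q^{1/2}Au\|$. Hence
\begin{equation}\label{basic}
\|u\|_{-\kappa}\le2N\|A(z)u\|_\kappa,\qquad u\in\ell^2 .
\end{equation}

Let $\bar s=(s+s')/2$, and choose $t\in(0,1/2)$ with $t<\bar s<t+1/2$. Take $\kappa\le(s-s')/2$ so small that $\kappa<t<\bar s-\kappa$ and $\bar s<r$, with $r$ as in \eqref{diff}.

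Let $\eta>0$, $f\in\ell^2_s$ and $u=G(z)f$. The symbol $K(z)$ is smooth and $G(z)$ is bounded on $\ell^2$, so \eqref{comm} and \eqref{norm} show that $u\in\ell^2_s$. Applying \eqref{basic} to $u_h$ gives
\[
\|u_h\|_{-\kappa}\le2N\big(\|f_h\|_\kappa+C|h|^r\|u\|_t\big).
\]
By \eqref{norm}, it follows that $\|u\|_{\bar s-\kappa}\le CN(\|f\|_s+\|u\|_t)$. We interpolate $\|u\|_t$ between $\|u\|_{\bar s-\kappa}$ and $\|u\|_{-\kappa}$, and use Young's inequality and \eqref{basic}. The result, uniform in $z$, is
\begin{equation}\label{unif}
\|G(z)f\|_{s'}\le CN^C\|f\|_s .
\end{equation}

Now use $G(z)-G(z')=G(z)(A(z')-A(z))G(z')$. We apply \eqref{unif} from $\ell^2_s$ to $\ell^2_t$, then \eqref{diff}, then \eqref{unif} from $\ell^2_\kappa$ to $\ell^2$. For any $0<\kappa<t<\min(s,1/2)$ this gives
\begin{equation}\label{cont}
\|(G(z)-G(z'))f\|\le N'|z-z'|^r\|f\|_s,
\end{equation}
with $N'$ almost surely finite. Interpolation with \eqref{unif}, taken with an exponent between $s'$ and $s$, gives H\"older continuity into $\ell^2_{s'}$. Passing to the limit, we have $A(E)G(E)=G(E)A(E)=1$ on $\ell^2_s$.

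If $A(E)u=0$ with $u\in\ell^2_{-t}$ and $t<1$, then symmetry and Proposition \ref{weighted} give
\[
u(x)=\sum u\cdot A(E)G(E)\delta_x=\sum A(E)u\cdot G(E)\delta_x=0 .
\]
This proves uniqueness.

The diagonal element of $(z-H)^{-1}$ at the vector $\delta_{(x,0)}$ is $m_x^2G(z)(x,x)$, which is continuous up to $\mathcal I$. These vectors form a cyclic family, by induction on the depth. So the spectrum in $\mathcal I$ is purely absolutely continuous. At one of the finitely many remaining points of $(0,4d+4)$, an eigenfunction would have surface values $u\in\ell^2$ with $A(E)u=0$. It would then vanish by \eqref{AP}. \qed

\subsection{Proof of Theorem \ref{thmLaw}}

\noindent{\bf Upper bounds.}
The first is contained in Theorem \ref{thmLAP}. For the second, let $Q_L=\max_{|x|\le L}Q(x)$. If $f=1_Lf$ and $u=G(E)f$, then \eqref{AP} gives
\[
\|1_Lu\|^2\le Q_L\big(\|1_Lu\|\,\|f\|+\|f\|^2\big).
\]
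Hence $\|1_LG(E)1_L\|\le2Q_L$. By \eqref{tail} and the Borel--Cantelli lemma, $\log Q_L\le C(\log L)^{1/p}$ for all large $L$.

\medskip\noindent{\bf Lower bounds.}
Moving $k_*$ and $m_*$ slightly, we may assume that $k_*\in2\pi\mathbb Q^d$. Then $k_*\cdot x$ takes finitely many values modulo $2\pi$. So there is a phase $\vartheta$ with $|\cos(k_*\cdot x+\vartheta)|\ge c_0>0$ on $\Z^d$. Put
\[
v(x)=e^{-a|x|^2/w}\cos(k_*\cdot x+\vartheta),\qquad m_x^*=-\frac{\Re(Kv)(x)}{E\,v(x)} .
\]
By Proposition \ref{packet} in Appendix \ref{appB}, $|m_x^*-m_*|\le Ca/c_0$ for $|x|\le w$. Fix $a$ so small that these values stay in a compact part of $J$. By (S), the event
\begin{equation}\label{event}
|m_x-m_x^*|\le e^{-aw}\quad\text{for all }|x|\le w
\end{equation}
has probability at least $\exp(-Cw^{d+1})$.

On this event, Proposition \ref{packet} gives $|Av|\le Ce^{-aw}$ at every site. Proposition \ref{weighted} gives $\|Av\|_{1/4}\le w^C$. Using the first bound for $|x|\le e^{aw/d}$ and the second beyond, we get $\|Av\|\le e^{-cw}$. Since $v=G(E)Av$ and $G$ is symmetric,
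\[
c_0\le|v(0)|\le\|G(E)\delta_0\|\,e^{-cw}.
\]
Taking $w=C\log t$ proves the first lower bound.

For the second, take $w=c(\log L)^{1/(d+1)}$, with $c$ so small that \eqref{event} has probability at least $L^{-1/2}$. The ball $|x|\le L/2$ contains at least $c(L/w)^d$ disjoint translates of $\{|x|\le w\}$. By independence and the Borel--Cantelli lemma, almost surely for large $L$, the translate of \eqref{event} holds in one of them. Let $v$ be the corresponding packet. Then $\|(1-1_L)Av\|_{1/8}\le L^{-1/8}w^C$, and $G(E)$ maps $\ell^2_{1/8}$ boundedly to $\ell^2$. Hence
\[
c_0\le\|1_Lv\|\le\|1_LG(E)1_L\|\,e^{-cw}+o(1).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thmDecay}}

\noindent{\bf Finiteness.}
The spatial sum is finite for $s<1$ by Theorem \ref{thmLAP}. By \eqref{cont}, the map $\omega\mapsto F(\omega)G(\omega^2)\delta_0\in\ell^2$ is H\"older continuous with every exponent $r<1$. Having compact support, it belongs to $H^s(\mathbb R;\ell^2)$ for all $s<1$. Plancherel's theorem gives the finiteness of the time integral.

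\medskip\noindent{\bf The grazing amplitude does not vanish.}
Fix $E\in\mathcal I$. Since $G\delta_x\in\ell^2_{3/4}$, its Fourier transform has a trace $\Psi_x\in L^2(\Sigma_E)$. We show that the set $Z=\{x:\Psi_x=0\}$ is almost surely empty.

Change the mass at $x$ by $\theta/E$, to another value for which $G$ exists as in Theorem \ref{thmLAP}. The rank-one formula shows that $\Psi_{x'}$ becomes
\[
\Psi_{x'}-\frac{\theta\,G(x,x')}{1+\theta\,G(x,x)}\,\Psi_x .
\]
Given the other masses, there is thus at most one such value of $m_x$ for which $\Psi_{x'}=0$ while $G(x,x')\Psi_x\ne0$. The law has no atoms. So, almost surely, $G(x,x')=0$ whenever $x'\in Z$ and $x\notin Z$. By symmetry, $G$ commutes with $1_Z$.

Suppose that $x'\in Z$. Then $\delta_{x'}=Gf$ with $f=1_ZA\delta_{x'}$. This $f$ is a limit in $\ell^2_{7/8}$ of finitely supported functions on $Z$, and $G$ is bounded from $\ell^2_{7/8}$ to $\ell^2_{3/4}$. The Fourier transform of $\delta_{x'}$ would then vanish on $\Sigma_E$, which is false. Hence $Z$ is empty.

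\medskip\noindent{\bf Divergence.}
Let $u=G(E)\delta_0$. The $L^2$ norm of $\hat u$ on a level set of $\gamma$ depends continuously on the level near $\Sigma_E$. So $\Psi_0\ne0$ and \eqref{der} imply
\begin{equation}\label{div}
\hat u\,\nabla_k\lambda\notin L^2,\qquad\hat u\,\partial_E\lambda\notin L^2 .
\end{equation}
If $u$ were in $\ell^2_1$, then \eqref{comm} would give $\|\Delta u\|=\|Au_h\|\le C\|u\|_1|h|$. By Fatou's lemma, this contradicts the first statement in \eqref{div}.

If the time integral were finite for $s=1$, then $E\mapsto u_E=G(E)\delta_0\in\ell^2$ would be differentiable on a set of positive measure. At a point of differentiability,
\[
(A(E')-A(E))u_E=-A(E')(u_{E'}-u_E)=O(|E'-E|)\quad\text{in }\ell^2 .
\]
By Fatou's lemma, the second statement in \eqref{div} fails there. But by Fubini's theorem it holds, almost surely, for almost every $E$. \qed

\section{Conclusion}

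A lattice surface with random masses is a poor resonator at every frequency of the bulk band, whatever the strength of the disorder. To suppress radiation to a level $e^{-w}$, at least of order $w$ masses must be tuned with exponential accuracy. This is the origin of the log-normal law. The resulting inequality makes the time-harmonic problem on the infinite surface well posed, and it shows that propagation over long distances and times has the exponents of a lateral wave.

Three questions are not settled here. For $d=2$ outside $4<E<8$, and for $d\ge3$, the tail exponent is only shown to lie between $2$ and $d+1$. We expect $d+1$, which would follow if $cw^d$ occupied sites could be obtained in the first step of Proposition \ref{key}. Laws with atoms, such as that of a mixture of two isotopes, are excluded by \eqref{law}. Finally, the junction between a random patch and a uniform guiding surface is not covered.

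\appendix

\section{A determinant inequality}\label{appA}

The following is a case of the trace Jensen inequality \cite{BK}.

\begin{proposition}\label{jensen}
If $X$ is a Hermitian matrix with $0\le X\le1$ and $D$ is a positive diagonal matrix, then
\[
\log\det(1+DXD)\ge\sum_xX(x,x)\log(1+D_x^2).
\]
\end{proposition}

\begin{proof}
The determinant equals $\det(1+X^{1/2}D^2X^{1/2})$. Let $(e_i)$ be an orthonormal eigenbasis of $X^{1/2}D^2X^{1/2}$, and put $p_{ix}=|(X^{1/2}e_i)(x)|^2$. The $i$th eigenvalue is $\sum_xp_{ix}D_x^2$. Moreover $\sum_xp_{ix}\le1$ and $\sum_ip_{ix}=X(x,x)$. Since $\log(1+t)$ is concave and vanishes at zero,
\[
\log\Big(1+\sum_xp_{ix}D_x^2\Big)\ge\sum_xp_{ix}\log(1+D_x^2).
\]
Summing over $i$ gives the result.
\end{proof}

\section{Gaussian wave packets}\label{appB}

\begin{proposition}\label{packet}
Let $\gamma(k_*)\notin[E-4,E]$ and $K=K(E)$. Put $g(x)=e^{-a|x|^2/w}$ and $v=g\,e^{\pm ik_*\cdot x}$. There is a constant $C$ such that, for all small $a>0$ and all $w\ge w_0(a)$,
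\[
|Kv-K(k_*)v|\le Cag\ \text{ for }|x|\le w,\qquad|Kv|\le Ce^{-aw}\ \text{ for }|x|>w .
\]
Moreover $|(\Im K)v|\le Ce^{-w}$ on $\Z^d$.
\end{proposition}

\begin{proof}
The symbol is even, so we take the plus sign. Let $\mathcal N(\xi)=(w/4\pi a)^{d/2}e^{-w\,\xi\cdot\xi/4a}$. Then
\[
(Kv)(x)=e^{ik_*\cdot x}\int_{\mathbb R^d}K(k_*+\xi)\,e^{i\xi\cdot x}\,\mathcal N(\xi)\,d\xi .
\]
For some $\varrho>0$, $K(k_*+\xi)$ is holomorphic in the complex ball $|\xi|<3\varrho$ and real at its real points. For small $a$ we have $\int_{|\xi|\ge\varrho}\mathcal N\le e^{-2w}$. The same formula with the symbol $\Im K$ then proves the last assertion.

Let $h=2ax/\max(w,|x|)$. Deform the contour to $\xi+i\chi(\xi)h$, where $0\le\chi\le1$ is smooth, equals one for $|\xi|\le\varrho$, and vanishes for $|\xi|\ge2\varrho$. Since $h\cdot x\ge0$ and $|h|\le2a$, the part $|\xi|\ge\varrho$ contributes $O(e^{aw-2w})$.

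On the part $|\xi|\le\varrho$, the product of the exponential and the Gaussian equals $g(x)\mathcal N(\xi)$ if $|x|\le w$. There $K(k_*+\xi+ih)=K(k_*)+O(a+|\xi|)$, and $g\ge e^{-aw}$. This gives the first estimate. If $|x|>w$, the same product has modulus at most $e^{aw-2a|x|}\mathcal N(\xi)$, which gives the second.
\end{proof}

\end{document}
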